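\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HS}{\mathfrak{C}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of the upper bounds for the Hot Spots constant of Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Mariano, Panzo and Wang \cite{MPW} bounded the Hot Spots constant of an arbitrary class of bounded Lipschitz domains by an explicit formula, and deduced the asymptotic bound $\sqrt{e}$ in high dimensions. We give short, self-contained proofs of both results. Stopping ordinary Brownian motion on a level set of the eigenfunction bounds the constant by an exponential moment of the exit time. The general formula is then one integration of the assumed tail bound. The bound $\sqrt{e}$ follows from a geometric series and the law of large numbers, with no use of isoperimetric inequalities, spectral estimates for survival probabilities, or Bessel functions.
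\end{abstract}

\noindent\textbf{Keywords:} Hot Spots constant, Neumann eigenfunction, exit time, Feynman--Kac formula.

\smallskip
\noindent\textbf{AMS MSC 2020:} Primary 35B50, 60J65; Secondary 35J25, 35P15.

\section{Introduction}

\subsection{Hot Spots conjecture}

Let $D\subset\R^d$ be a bounded Lipschitz domain. Write $\mu_2=\mu_2(D)$ for its first positive Neumann eigenvalue and $\lambda_1=\lambda_1(D)$ for its first Dirichlet eigenvalue. Rauch's Hot Spots conjecture predicts that a Neumann eigenfunction $\varphi_2$ for $\mu_2$ takes its extreme values on $\partial D$; see \cite{BB} for several precise versions. The prediction fails for some planar domains with holes \cite{BW} and for some convex domains of high dimension \cite{deDios}, so it is natural to ask for the size of the failure.

We take two standard facts for granted. First,
\begin{equation}\label{eq:poincare}
\mu_2\int_D u^2\dd x\leq\int_D|\nabla u|^2\dd x\quad\text{for all }u\in H^1(D)\text{ with }\int_D u\dd x=0.
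\end{equation}
Second, each $\varphi_2$ is a smooth solution of $-\Delta\varphi_2=\mu_2\varphi_2$ in $D$ that extends continuously to $\overline{D}$; see \cite[Proposition 3.6]{Nittka}. This continuity is already needed to state the problem. Note that $\varphi_2$ has mean zero, so it is positive somewhere in $D$.

\subsection{Hot Spots constant}

Following Steinerberger \cite{Steinerberger} and Mariano, Panzo and Wang \cite{MPW}, define the \emph{Hot Spots constant} of a domain $D$, and of a class $\mathcal{D}$ of domains, by
\[
\HS(D):=\sup_{\varphi_2}\frac{\sup_{D}\varphi_2}{\sup_{\partial D}\varphi_2},\qquad \HS(\mathcal{D}):=\sup_{D\in\mathcal{D}}\HS(D).
\]
The first supremum runs over all Neumann eigenfunctions for $\mu_2$. We do not assume that the denominator is positive, since this comes out of the proofs. For the class of all bounded Lipschitz domains in $\R^d$ we write $\HS_d$.

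Steinerberger showed that for smooth domains the constant is at most $58.35$, and at most $\sqrt{e^e}+o(1)$ as $d\to\infty$. The main theorem of \cite{MPW} is a formula that bounds $\HS(\mathcal{D})$ for any class $\mathcal{D}$ in terms of a survival probability estimate and a bound on $\mu_2/\lambda_1$; see \cite{MW} for a related result on manifolds. Its proof uses reflecting Brownian motion on Lipschitz domains and the expansion of the Neumann heat kernel, along with Courant's nodal domain theorem to control the sign of the denominator. The bound $\limsup_{d\to\infty}\HS_d\leq\sqrt{e}$ is obtained by feeding into the formula an estimate of Vogt \cite{Vogt}, the Faber--Krahn and Szeg\H{o}--Weinberger inequalities, and bounds for Bessel zeros.

Later, de Dios Pont, Hsu and Taylor \cite{DHT} computed $\HS_d$ exactly and showed that it tends to $\sqrt{e}$. For the upper bound they compare $\varphi_2$ with the solution of
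\begin{equation}\label{eq:gauge}
-\Delta u=\mu_2u\ \text{ in }D,\qquad u=1\ \text{ on }\partial D.
\end{equation}
They pass to the ball by iterating Talenti's rearrangement inequality, and finish with the Szeg\H{o}--Weinberger inequality and Bessel asymptotics. Their bound depends on the dimension alone, so it does not contain the class-dependent formula of \cite{MPW}.

This note makes two \textbf{contributions}.
\begin{enumerate}
\item We prove the formula of \cite{MPW} in full generality from one application of optional stopping and one integral; see Theorem \ref{thm:main}. There is no reflecting process, eigenfunction expansion or nodal domain argument, and \eqref{eq:gauge} is never solved.
\item We prove the bound $\sqrt{e}$ from an explicit inequality involving only the chi-squared distribution; see Theorem \ref{thm:asymptotic}. None of the inequalities of Vogt, Faber--Krahn, Szeg\H{o}--Weinberger or Talenti is needed.
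\end{enumerate}

The individual tools are classical. Lemma \ref{lem:stopping} is an instance of the Feynman--Kac formula \cite{CZ}. It is the probabilistic counterpart of the comparison with \eqref{eq:gauge} in \cite{DHT}, and a truncated form of its exponential moment appears in the proof of \cite[Lemma 3]{MPW}. Splitting the tail integral at a free parameter is also from \cite{MPW}. Running Brownian motion for a time fixed by the volume is Steinerberger's idea, and Remark \ref{rem:Steinerberger} explains what we change in it. What we offer is the shorter route through these tools.

Section \ref{sec:results} states the theorems, Section \ref{sec:prelim} contains two lemmas, and Section \ref{sec:proofs} completes the proofs. Results of \cite{MPW} are numbered as in the arXiv version of October 2021.

\section{Main results}\label{sec:results}

Under $\Prob_x$, let $W$ be Brownian motion in $\R^d$ with generator $\Delta$, started at $x$. Thus $W_t$ has the law of $x+\sqrt{2t}\,Z$, where $Z$ is a standard Gaussian vector. For an open set $U$, put $\tau_U:=\inf\{t\geq0:W_t\notin U\}$.

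\begin{definition}[\cite{MPW}]
A function $V:(0,1]\times\mathbb{N}\to[1,\infty)$ is a \textbf{$V$-function} for a class $\mathcal{D}$ of bounded Lipschitz domains if
\begin{equation}\label{eq:V}
\Prob_x(\tau_D>t)\leq V(\epsilon,\dim D)\,e^{-(1-\epsilon)\lambda_1(D)t}
\end{equation}
whenever $D\in\mathcal{D}$, $x\in D$, $0<\epsilon\leq1$ and $t\geq0$.
\end{definition}

The first result is \cite[Theorem 2]{MPW}.

\begin{thm}\label{thm:main}
Let $\mathcal{D}$ be a class of bounded Lipschitz domains with a $V$-function $V$, and let $r:\mathbb{N}\to(0,\infty)$ satisfy
\[
\frac{\mu_2(D)}{\lambda_1(D)}\leq r(\dim D)<1\quad\text{for all }D\in\mathcal{D}.
\]
Put $S(\mathcal{D}):=\{\dim D:D\in\mathcal{D}\}$ and $A_d:=(0,1-r(d))\times[0,\infty)$. Then
\begin{equation}\label{eq:main}
\HS(\mathcal{D})\leq\sup_{d\in S(\mathcal{D})}\ \inf_{(\epsilon,a)\in A_d}e^{r(d)a}\left(1+\frac{r(d)V(\epsilon,d)}{1-\epsilon-r(d)}e^{-(1-\epsilon)a}\right).
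\end{equation}
\end{thm}

\begin{rem}
The infimum over $a$ can be evaluated. With $r=r(d)$ and $V=V(\epsilon,d)$, the derivative in $a$ is $re^{ra}(1-Ve^{-(1-\epsilon)a})$. The minimum is therefore at $a=(\log V)/(1-\epsilon)$, and it equals
\[
\frac{V^\theta}{1-\theta},\qquad\text{where }\theta:=\frac{r}{1-\epsilon}.
\]
The numerical bounds of \cite[Corollary 1]{MPW}, such as $\HS_2\leq5.1043$, are evaluations of \eqref{eq:main} at the choices of $V$, $r$ and $\epsilon$ listed there.
\end{rem}

The second result contains \cite[Theorem 3]{MPW}. Let $F_d(y):=\Prob(|Z|^2<y)$ be the chi-squared distribution function with $d$ degrees of freedom.

\begin{thm}\label{thm:asymptotic}
For every $d$ and every $y>0$ such that $F_d(y)<e^{-(d+2)/(2y)}$,
\begin{equation}\label{eq:chi}
\HS_d\leq\frac{1}{e^{-(d+2)/(2y)}-F_d(y)}.
\end{equation}
Consequently $\limsup_{d\to\infty}\HS_d\leq\sqrt{e}$.
\end{thm}

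By \cite{DHT}, the constant $\sqrt{e}$ cannot be lowered. Inequality \eqref{eq:chi} is meant for large $d$, and it does not replace the bounds of \cite{MPW,DHT} in low dimensions.

\section{Preliminary results}\label{sec:prelim}

\subsection{Brownian motion stopped on a level set}

Both theorems rest on the following lemma, in which no boundary condition is imposed.

\begin{lem}\label{lem:stopping}
Let $D\subset\R^d$ be a bounded domain, let $\mu>0$, and suppose that
\[
K:=\sup_{x\in D}\E_x[e^{\mu\tau_D}]<\infty.
\]
If $\varphi\in C^2(D)\cap C(\overline{D})$ solves $-\Delta\varphi=\mu\varphi$ and is positive somewhere, then
\[
0<\sup_D\varphi\leq K\sup_{\partial D}\varphi.
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:stopping}]
Let $M:=\sup_{\partial D}\varphi$ and fix $c>\max\{M,0\}$. The open set $U:=\{x\in D:\varphi(x)>c\}$ has compact closure in $D$, and $\varphi=c$ on $\partial U$.

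Let $x\in U$. Since $(\partial_t+\Delta)(e^{\mu t}\varphi)=0$ and $\nabla\varphi$ is bounded on $\overline{U}$, It\^o's formula shows that
\[
e^{\mu(t\wedge\tau_U)}\varphi(W_{t\wedge\tau_U}),\qquad t\geq0,
\]
is a $\Prob_x$-martingale. It is dominated by the integrable variable $\|\varphi\|_\infty e^{\mu\tau_D}$, and $\tau_U\leq\tau_D<\infty$ almost surely. Taking expectations and letting $t\to\infty$ gives
\[
\varphi(x)=c\,\E_x[e^{\mu\tau_U}]\leq cK.
\]
On $D\setminus U$ we have $\varphi\leq c\leq cK$ as well. Decreasing $c$ yields $\sup_D\varphi\leq K\max\{M,0\}$. The left side is positive, so $M>0$.
\end{proof}

Applied to each $\varphi_2$, the lemma gives
\begin{equation}\label{eq:key}
\HS(D)\leq\sup_{x\in D}\E_x[e^{\mu_2\tau_D}],
\end{equation}
and shows that the denominators in $\HS(D)$ are positive whenever the right side is finite.

\subsection{Two estimates in terms of volume}

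The next lemma is needed only for Theorem \ref{thm:asymptotic}. Both of its parts are classical. The first is Weinberger's argument \cite{Weinberger} with linear trial functions, and the second is a case of the bathtub principle \cite[Theorem 1.14]{LL}.

\begin{lem}\label{lem:volume}
Let $D\subset\R^d$ be a bounded Lipschitz domain with the same volume as the ball $B=\{|x|<R\}$. Then for all $z\in\R^d$ and $t>0$,
\[
\mu_2(D)\leq\frac{d+2}{R^2}\qquad\text{and}\qquad\Prob_z(W_t\in D)\leq F_d\left(\frac{R^2}{2t}\right).
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:volume}]
If $f:[0,\infty)\to\R$ is nondecreasing, then
\begin{equation}\label{eq:bathtub}
\int_Df(|x|)\dd x\geq\int_Bf(|x|)\dd x.
\end{equation}
Indeed, $D\setminus B$ and $B\setminus D$ have equal volume, and the integrand is at least $f(R)$ on the first set and at most $f(R)$ on the second.

For the first claim, translate $D$ so that its centroid is the origin. Summing \eqref{eq:poincare} over $u=x_1,\dots,x_d$ and using \eqref{eq:bathtub}, we get
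\[
d\,|D|\geq\mu_2\int_D|x|^2\dd x\geq\mu_2\int_B|x|^2\dd x=\mu_2\,\frac{d\,R^2}{d+2}\,|D|.
\]
For the second, translate so that $z=0$. The density of $W_t$ is a decreasing function of $|x|$, so \eqref{eq:bathtub} applied to its negative gives
\[
\Prob_0(W_t\in D)\leq\Prob_0(W_t\in B)=\Prob(2t|Z|^2<R^2).\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $D\in\mathcal{D}$ of dimension $d$, a point $x\in D$ and a pair $(\epsilon,a)\in A_d$. Write $r=r(d)$ and $V=V(\epsilon,d)$. Since $\mu_2\tau_D\leq r\max\{a,\lambda_1\tau_D\}$, Tonelli's theorem and \eqref{eq:V} give
\begin{align*}
\E_x[e^{\mu_2\tau_D}]&\leq e^{ra}+\int_a^\infty re^{rs}\,\Prob_x(\lambda_1\tau_D>s)\dd s\\
&\leq e^{ra}+rV\int_a^\infty e^{-(1-\epsilon-r)s}\dd s
=e^{ra}\left(1+\frac{rV}{1-\epsilon-r}e^{-(1-\epsilon)a}\right).
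\end{align*}
By \eqref{eq:key}, the last expression bounds $\HS(D)$. Taking the infimum over $(\epsilon,a)$ and then the supremum over $D$ proves \eqref{eq:main}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:asymptotic}}

\begin{proof}[Proof of Theorem \ref{thm:asymptotic}]
Let $D$ and $R$ be as in Lemma \ref{lem:volume}, and put $T:=R^2/(2y)$ and $q:=F_d(y)$. That lemma gives
\[
\mu_2T\leq\frac{d+2}{2y}\qquad\text{and}\qquad\Prob_x(\tau_D>T)\leq\Prob_x(W_T\in D)\leq q\quad\text{for all }x\in D.
\]
In particular $qe^{\mu_2T}<1$ by hypothesis. By the Markov property, $\Prob_x(\tau_D>nT)\leq q^n$ for all integers $n\geq0$. Splitting according to the interval $(nT,(n+1)T]$ that contains $\tau_D$, we obtain
\[
\E_x[e^{\mu_2\tau_D}]\leq\sum_{n=0}^\infty e^{\mu_2(n+1)T}q^n=\frac{1}{e^{-\mu_2T}-q}\leq\frac{1}{e^{-(d+2)/(2y)}-F_d(y)}.
\]
Together with \eqref{eq:key}, this proves \eqref{eq:chi}.

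Now fix $s\in(0,1)$ and take $y=sd$. As $d\to\infty$, the law of large numbers gives $F_d(sd)=\Prob(|Z|^2/d<s)\to0$, while $e^{-(d+2)/(2sd)}\to e^{-1/(2s)}$. Hence \eqref{eq:chi} applies for large $d$, and $\limsup_{d\to\infty}\HS_d\leq e^{1/(2s)}$. Letting $s\uparrow1$ finishes the proof.
\end{proof}

\begin{rem}\label{rem:Steinerberger}
The survival probability in \cite{Steinerberger} is bounded by essentially $|D|(4\pi T)^{-d/2}$, which amounts to replacing the Gaussian density by its maximum. By Stirling's formula, this is small only for $y$ up to about $d/e$, which leads to the constant $e^{e/2}$. Integrating the density over $B$ instead allows $y$ up to about $d$. This one change accounts for the passage from $\sqrt{e^e}$ to $\sqrt{e}$.
\end{rem}

\begin{rem}
Nothing is lost in \eqref{eq:key} when we take the supremum over all domains in $\R^d$ with $d\geq2$. To see this, we use two deeper facts that played no part above. With $B$ as in Lemma \ref{lem:volume}, one has $\Prob_x(\tau_D>t)\leq\Prob_0(\tau_B>t)$ for all $x\in D$ and $t\geq0$ \cite{AS}, and $\mu_2(D)\leq\mu_2(B)$ \cite{Weinberger}. The right side of \eqref{eq:key} is therefore at most $\E_0[e^{\mu_2(B)\tau_B}]$, which is finite because $\mu_2(B)<\lambda_1(B)$. This number is the value at the origin of the solution of \eqref{eq:gauge} on $B$, and it equals $\HS_d$ by \cite{DHT}.
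\end{rem}

\end{document}
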